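\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\size}{\mathrm{size}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\height}{\mathrm{height}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\nxt}{\mathrm{next}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Random Access to Grammar-Compressed Strings\\ without Biased Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grammar-based compression stores a string of length $N$ as a context-free
grammar of size $n$ that derives it. Bille, Landau, Raman, Sadakane, Satti,
and Weimann proved that any substring of length $m$ can then be decompressed
in $O(m+\log N)$ time, after linear preprocessing on the RAM or slightly
superlinear preprocessing on the pointer machine.

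We give a short, self-contained proof of this theorem, with linear
preprocessing in both models. It repeats a single rewriting round on a set of
rules that shrinks by at least a third each time. One potential function shows
that the resulting grammar has height at most $3\log N+1$, so the balancing
theorem of Ganardi, Je\.z, and Lohrey follows as well. The proof needs no
biased search structure and no decomposition of the grammar into disjoint
paths.
\end{abstract}

\section{Introduction}

Large repetitive texts are usually kept compressed, while most queries read
only a short piece of them. Let $S$ be a string of length $N$ with a
compressed representation $\mathcal{S}$ of size $n$. In the \emph{substring
decompression problem} we preprocess $\mathcal{S}$ so that, given $i\le j$, we
can quickly report $S[i]\cdots S[j]$. The case $i=j$ is the \emph{random
access problem}.

We take $\mathcal{S}$ to be a \emph{straight-line program} (SLP). This is an
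acyclic context-free grammar with one rule per variable, in which every
right-hand side is either one character or two variables. Its size is the
total length of its rules. We assume that every variable is used in the
derivation of $S$, since the others can be dropped in linear time.

\subsubsection*{Our Results}

As in Bille et al.~\cite{BLRSSW}, the models are the pointer machine and the
word RAM, and a memory cell can hold a $\log N$-bit integer. We only add,
subtract, and compare integers. Logarithms are binary, and all bounds are
deterministic and worst-case. We prove:

\begin{theorem}\label{thm:main}
Let $\mathcal{S}$ be an SLP of size $n$ for a string $S$ of length $N$. After
$O(n)$ preprocessing time and space, on either the pointer machine or the RAM,
any substring of $S$ of length $m$ can be reported in $O(m+\log N)$ time.
\end{theorem}

\noindent
This contains both parts of the main theorem of~\cite{BLRSSW} (Theorem~1
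there). That theorem has preprocessing time and space $O(n)$ on the RAM and
$O(n\cdot\alpha_k(n))$ on the pointer machine, where $k$ is fixed and
$\alpha_k$ inverts the $k$th row of Ackermann's function. We derive
Theorem~\ref{thm:main} from the following balancing result.

\begin{theorem}\label{thm:balance}
An SLP of size $n$ can be transformed, in $O(n)$ time on a pointer machine,
into an acyclic grammar of size $O(n)$ in which every right-hand side is one
character or two to seven variables. Each variable $v$ of the SLP derives the
same string $S(v)$ as before, and its new parse tree has height at most
$3\log|S(v)|+1$.
\end{theorem}

\noindent
Up to constants, both statements are known~\cite{GJL,Ganardi}. Our
contribution is the proof, which relies on no earlier result.

\subsection*{Related Work}

A top-down search answers a random access query in time proportional to the
height of the parse tree, which may be $\Omega(n)$. Earlier proofs get around
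this in two ways.

\subsubsection*{Biased search}

Bille et al.~\cite{BLRSSW} cross each heavy path~\cite{HT} of the parse tree
with a \emph{biased} search, which is faster when its answer is a long
variable, so that the costs telescope. In a grammar the heavy paths merge into
a forest. Searching this forest in little space takes further recursive
decompositions on the pointer machine, and succinct trees on the RAM.

Ganardi, Je\.z, and Lohrey~\cite{GJL} obtain disjoint paths instead, by
counting the paths both into and out of each variable. Takasaka and
I~\cite{TI} combine this \emph{symmetric centroid decomposition} with a biased
search trie on every path and a traversal for substrings. In a related line of
work, Brodal, Makris, and Tsichlas~\cite{BMT} give purely functional search
trees that can be joined in constant time.

\subsubsection*{Grammar balancing}

Rytter~\cite{Rytter} and Charikar et al.~\cite{Charikar} reach height
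$O(\log N)$ with size $O(n\log N)$. Size $O(n)$ was achieved in~\cite{GJL},
also on the pointer machine. That proof takes the symmetric centroid
decomposition, builds weight-balanced grammars for all prefixes or suffixes of
the strings hanging off each path, and glues them together.

Ganardi~\cite{Ganardi} strengthened the result to \emph{contracting} grammars,
in which each variable is at least twice as long as any variable in its rule.
This bounds the height of every variable. He reduces the problem to defining
all prefixes in a weighted tree, which he solves first for paths, using
weighted medians and exponential search, and then for trees by a further
recursion. Duyster and Kociumaka~\cite{DK} build on contracting grammars to
obtain time-space trade-offs.

The simplest proofs of Theorem~\ref{thm:main} that we know of are those based
on the symmetric centroid decomposition. They need both the decomposition and
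a separate linear-time weighted structure for a path. Our proof has neither
component.

\subsection*{Overview}

Take a variable $v$ whose length lies in $[2^k,2^{k+1})$, and descend from it
while the length stays in this range, ending at a variable $r\to yz$. Then $v$
can be written as $L\,y\,z\,R$, where $L$ and $R$ collect what hangs off the
path on either side. All four parts are shorter than $2^k$. The catch is that
the new variables $L$ and $R$ form long chains of their own. We therefore
create them for only a third of the variables. The chains then form an
instance of the same problem, at most two thirds as large, and we repeat.

Several ingredients are borrowed. The heavy forest of a grammar is
from~\cite{BLRSSW}, and grouping by rounded logarithms is used
in~\cite{CV,GJL,Ganardi}. Rules of the form $v\to L\,y\,z\,R$ appear
in~\cite{GJL,Ganardi}, which are the closest earlier work. Forming short
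blocks and recursing on them is the parallel prefix method~\cite{LF}, of
which~\cite{GJL} uses a weighted version on a single path. Choosing the
smallest class of depths modulo a constant is a standard device (see,
e.g.,~\cite{Baker}). What we believe to be new is to feed $L$ and $R$ back
into the step that produced them, for the whole grammar at once, and to
analyze all repetitions with one potential.

Section~\ref{sec:ranks} defines the potential. Section~\ref{sec:balance}
describes the rewriting and proves Theorem~\ref{thm:balance}, and
Section~\ref{sec:decompression} deduces Theorem~\ref{thm:main}.

\section{Ranks and Generations}\label{sec:ranks}

We view a grammar as a directed acyclic graph whose \emph{nodes} are the
variables. A node whose rule is a single character is a \emph{leaf}. Any other
node has a rule $v\to w_1\cdots w_d$ with $d\ge2$, and the $w_i$ are its
\emph{children}. We extend the notation $S(\cdot)$ to sequences of nodes by
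concatenation, and set
\[
  \size(v)=|S(v)|,\qquad \rank(v)=\lfloor\log\size(v)\rfloor .
\]
Let $\height(v)$ be the number of edges on a longest path from $v$ to a leaf.

We will change the grammar in only two ways. We may add a node whose children
already exist. We may also replace the rule of $v$ by $v\to\sigma$, where
$\sigma$ is a sequence of at least two nodes with $S(\sigma)=S(v)$. In both
cases every child remains strictly shorter than its parent. Hence the graph
stays acyclic and, by induction on size, every node keeps its string and its
rank.

Each node $v$ also has a fixed nonnegative integer $\gen(v)$, its
\emph{generation}. Leaves have generation $0$, the other input nodes have
generation $1$, and a new node receives its generation when it is created.
Call a node $v$ \emph{good} if each of its children $w$ satisfies
\begin{itemize}
\item[(a)] $\gen(w)<\gen(v)$, or
\item[(b)] $\rank(w)<\rank(v)$ and $\gen(w)\le\gen(v)+2$.
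\end{itemize}

\begin{lemma}\label{lem:potential}
If all nodes are good, then $\height(v)\le3\,\rank(v)+\gen(v)$ for every node
$v$.
\end{lemma}

\begin{proof}
The potential $3\,\rank+\gen$ is a nonnegative integer, so it suffices to show
that it drops along every edge. In case~(a) the generation drops and the rank
does not rise. In case~(b) the first term drops by at least $3$ and the second
rises by at most $2$.
\end{proof}

\section{Balancing in Linear Time}\label{sec:balance}

We make all nodes good in rounds numbered $g=1,3,5,\ldots$. In round $g$ the
nodes of generation $g$ are called \emph{active}. The round starts with the
following invariant.
\begin{quote}
$(I_g)$\quad No node has generation above $g$, every active node has exactly
two children, and all other nodes are good.
\end{quote}
The input satisfies $(I_1)$, since leaves have no children.

\subsubsection*{The Heavy Forest}

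A child of an active node $v$ is \emph{heavy} if it is active and has the same
rank as $v$. Two children of rank $k$ would give $\size(v)\ge2^{k+1}$, so at
most one of the two positions in the rule of $v$ holds a heavy child. An
active node with no heavy child is a \emph{root}. Following heavy children
from an active node $v$ gives its \emph{heavy path}, which ends in a root
$\rt(v)$ of the same rank as $v$. The number of edges on this path is the
\emph{depth} of $v$. Different heavy paths may merge.

\subsubsection*{A Description of One Round}

We need one piece of notation. If a sequence $\sigma$ has at least two nodes,
then $[\sigma]_t$ denotes a newly created node of generation $t$ with
right-hand side $\sigma$. Otherwise $[\sigma]_t$ is $\sigma$ itself and
nothing is created. Thus $[\sigma]_t$ is empty or a single node, and it
derives $S(\sigma)$. Round $g$ has three steps.

\begin{enumerate}
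\item \emph{Mark.} Split the active non-root nodes into three classes by depth
modulo $3$, and mark the nodes of a smallest class (which may be empty). For
each active non-root node $v$, let $\nxt(v)$ be the first node after $v$ on
its heavy path that is marked or is a root. It is at most three edges away.
Expanding the rules along these edges gives sequences $\lambda_v$ and
$\rho_v$, with at most three nodes in total, such that
\begin{equation}\label{eq:next}
  S(v)=S\bigl(\lambda_v\ \nxt(v)\ \rho_v\bigr).
\end{equation}

\item \emph{Build.} For each root $r$, let $L(r)$ and $R(r)$ be empty. For
each marked node $v$, once $u=\nxt(v)$ has been handled, set
\[
  L(v)=\bigl[\,[\lambda_v]_{g+1}\ L(u)\,\bigr]_{g+2},
  \qquad
  R(v)=\bigl[\,R(u)\ [\rho_v]_{g+1}\,\bigr]_{g+2}.
\]

\item \emph{Rewrite.} Roots keep their rules. Every other active node $v$,
with $u=\nxt(v)$ and $\rt(v)\to yz$, gets the rule
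\begin{equation}\label{eq:rule}
  v\ \to\ \lambda_v\ L(u)\ y\ z\ R(u)\ \rho_v .
\end{equation}
\end{enumerate}

As an example, take leaves $x_1,a_2,\ldots,a_{31}$ and the rules
$x_i\to a_ix_{i-1}$ for $2\le i\le31$. The nodes $x_{31},\ldots,x_{16}$ form a
heavy path, on which the first round may mark $x_{19},x_{22},\ldots,x_{31}$.
Each of these marked nodes $x_i$ gets a node $b_i\to a_ia_{i-1}a_{i-2}$ of
generation $2$. We have $L(x_{19})=b_{19}$, and the other four give nodes
$L(x_i)\to b_i\,L(x_{i-3})$ of generation $3$. The rule of $x_{30}$ becomes
$x_{30}\to a_{30}\,a_{29}\,L(x_{28})\,a_{16}\,x_{15}$. A chain of sixteen
active nodes thus leaves a chain of four to the next round.

\begin{lemma}\label{lem:round}
Suppose that $(I_g)$ holds and that there are $q$ active nodes. Then round $g$
preserves the string of every node and establishes $(I_{g+2})$. It creates at
most $2q/3$ nodes in each of the generations $g+1$ and $g+2$, and every rule
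it writes has two to seven children.
\end{lemma}

\begin{proof}
At most $q/3$ nodes are marked, and each creates at most two nodes of either
generation. A node of generation $g+1$ has two or three children, a node of
generation $g+2$ has exactly two, and rule~\eqref{eq:rule} has between two and
seven.

Next we claim that every node $v$ that is marked or is a root satisfies
\begin{equation}\label{eq:LR}
  S(v)=S\bigl(L(v)\ \rt(v)\ R(v)\bigr).
\end{equation}
This is clear for roots. Let $v$ be any active non-root node, and assume by
induction on depth that~\eqref{eq:LR} holds for $u=\nxt(v)$. Since
$\rt(u)=\rt(v)$, equation~\eqref{eq:next} gives
\[
  S(v)=S\bigl(\lambda_v\ L(u)\ \rt(v)\ R(u)\ \rho_v\bigr).
\]
If $v$ is marked, this is~\eqref{eq:LR}. Marked or not, it shows that the
right-hand side of~\eqref{eq:rule} derives $S(v)$, so all strings are
preserved.

It remains to show that the nodes of generation at most $g+1$ are good. Those
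below generation $g$ were good and have kept their rules. Those of generation
$g+1$ satisfy~(a), because their children existed before the round.

Now let $v$ be active, with rank $k$ and root $r\to yz$ (possibly $v=r$). No
generation exceeds $g+2$, so any child of $v$ of rank below $k$ satisfies~(b).
Neither $y$ nor $z$ is a heavy child of $r$. Hence each of them has rank below
$k$ or is not active, and in the latter case it satisfies~(a) by $(I_g)$. The
remaining children of $v$ have total size
\[
  \size(v)-\size(r)<2^{k+1}-2^k=2^k,
\]
so each of them has rank below $k$.
\end{proof}

\subsubsection*{A Linear-Time Implementation}

Each node is a constant-size record that holds its children, its generation,
its size, and the number $2^{\rank(v)}$, which we use to compare ranks. To
compute this number for an input node or a new node, start from its largest
value $p$ among the children and keep doubling while the result is at most
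$\size(v)$. There are at most three children, so $\size(v)<6p$ and two
doublings suffice.

We keep the active nodes in a linked list in which every node comes after its
active children. For the first round, a depth-first search produces this list
and fills in the records in $O(n)$ time. For each later round we use the order
of creation. One pass over the list finds the heavy children, the roots, the
depths modulo $3$, and the sizes of the three classes. Each of the three steps
is then one more pass with constant work per node. A round with $q$ active
nodes therefore takes $O(q)$ time on a pointer machine.

We run rounds until no node is active. By Lemma~\ref{lem:round}, the numbers
of active nodes in all rounds sum to at most $\sum_{i\ge0}(2/3)^in=3n$. Hence
the total time and the size of the final grammar are $O(n)$. When we stop, the
invariant says that all nodes are good. Input nodes have generation at most
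$1$, so Lemma~\ref{lem:potential} gives $\height(v)\le3\log\size(v)+1$ for
each of them. This proves Theorem~\ref{thm:balance}.

\section{Substring Decompression}\label{sec:decompression}

The data structure is the grammar of Theorem~\ref{thm:balance}, together with
the size of each node. Its parse tree has height $h\le3\log N+1$, and each
node of this tree covers an interval of positions of $S$. We report
$S[i]\cdots S[j]$ by the usual top-down traversal, beginning at the start
variable with the interval $[1,N]$. At a leaf we output its character. At any
other node we compute the intervals of its at most seven children from their
sizes, and recurse from left to right into those that meet $[i,j]$. With the
recursion stack kept as a linked list, each visit takes constant time.

Let $m=j-i+1$. If the interval of a visited node is not contained in $[i,j]$,
then it contains $i$ or $j$, so there are at most $2(h+1)$ such nodes. The
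other visited nodes form disjoint subtrees with $m$ leaves in total. Every
internal node of these subtrees has at least two children, so they have fewer
than $2m$ nodes. The query thus takes $O(m+h)=O(m+\log N)$ time. A RAM
simulates a pointer machine with constant overhead, and
Theorem~\ref{thm:main} follows.

\section{Conclusions}

We have shown that one rewriting round, repeated on a geometrically shrinking
set of rules, balances an SLP in linear time. This yields substring
decompression in $O(m+\log N)$ time and linear space on both the pointer
machine and the RAM. Starting the traversal at any input variable $v$
decompresses a substring of $S(v)$ in $O(m+\log|S(v)|)$ time. We have not
revisited the applications to approximate matching and to trees
in~\cite{BLRSSW}.

Our grammar need not be contracting, because a child of an earlier generation
may be almost as long as its parent. Where that stronger property is needed,
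as in~\cite{DK}, our construction does not replace the one in~\cite{Ganardi}.

\end{document}
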